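\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ip}[2]{\langle #1 \,|\, #2 \rangle}

\begin{document}
\title{An obstruction to meromorphic Joyce structures in higher rank}
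\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known Joyce structures on spaces of quadratic differentials are meromorphic and arise from isomonodromic deformations in rank two. Bridgeland proposed that for $SL_N(\C)$ there should likewise be a meromorphic Joyce structure, on a space containing the universal Hitchin base. We show that, for every $N \ge 3$ and every genus $g \ge 2$, no such structure restricts to isomonodromy over the Hitchin base. This holds locally on the base, and even if essential singularities are allowed. The proof describes isomonodromic flows as the kernel of a $2$-form governed by the intersection pairing of the spectral curve. This description determines the Joyce structure near the Hitchin base, and forces it to have square root branching.
\end{abstract}

\maketitle

\section{Introduction}
A Joyce structure on a complex manifold $M$ is a pencil of flat, symplectic, non-linear connections on $TM$, compatible with a system of period coordinates. The notion is due to Bridgeland \cite{B1}, who argued that the Donaldson--Thomas invariants of a $CY_3$ category should define one on its space of stability conditions. It can be rephrased as a complex hyper-K\"ahler metric on $TM$ \cite{BS, B3}. Important examples have poles, so one works with \textit{meromorphic} Joyce structures.

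The main examples come from isomonodromy in rank two. The first was obtained from the cubic oscillator by Bridgeland and Masoero \cite{BM}. Further examples on the sphere were found by Dunajski and Moy \cite{DM}, by Bridgeland and Del Monte \cite{BdM} and, for several poles of odd order, by Moy \cite{Mo}. On closed curves of genus $g \ge 2$, Bridgeland \cite{B2} constructed a meromorphic Joyce structure on the space of holomorphic quadratic differentials with simple zeroes. Its horizontal paths are the isomonodromic deformations of $\nabla - \phi/\hbar$, where $\nabla$ is a connection and $\phi$ a Higgs field on an $SL_2(\C)$ bundle. The formal and resurgent properties of Joyce structures have since been studied by Tulli \cite{T}.

For $SL_N(\C)$ with $N \ge 3$, the pairs consisting of a curve and a point of its Hitchin base form a space $B$ which is too small. The periods of the spectral curve take values in a vector space $H$ of dimension $2(N^2-1)(g-1)$, and $B$ has positive codimension in $H$. In the introduction to \cite{B2}, Bridgeland proposes to supply the missing directions using the higher complex structures of Fock and Thomas \cite{FT}. He expects the cotangent bundle of their moduli space to carry a meromorphic Joyce structure generalising the one in rank two.

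We will show that this expectation fails for every $N \ge 3$ and $g \ge 2$. We take ``generalising'' to mean that over $B$ the coordinates and the connection are defined as in rank two, by spectral data and isomonodromy (Definition \ref{extends}). The result, Theorem \ref{main}, is that no meromorphic Joyce structure has this property over any open subset of $B$. Period coordinates identify every candidate for $M$ locally with $H$, so it does not matter how $B$ is enlarged.

Our starting point is the idea of \cite{Mo} that isomonodromic flows form the kernel of a closed $2$-form, quadratic in $\hbar^{-1}$, which is computed by the intersection pairing of a spectral curve. In our setting the form is that of Atiyah--Bott and Goldman \cite{AB, G}, which is also used in \cite{B2}. The intersection pairing makes sense for all closed $1$-forms on the spectral curve, holomorphic or not. We may therefore deform the eigenvalues of $\phi$ in any direction $m \in H$ and still have a pencil of flows. Non-holomorphic spectral curves and their periods appear in \cite{FT}. Smooth Higgs fields $\Phi$ with $\Phi \wedge \Phi = 0$ and $d_\nabla \Phi = 0$ are studied, in the nilpotent case, by Kydonakis, Reid and Thomas \cite{KRT}.

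A rigidity argument shows that the hypothetical Joyce structure would have to be this pencil, up to a translation. We then examine the pencil near one of its poles over $B$. There it is controlled by a single equation $f(m,\theta,v) = 0$ for an auxiliary variable $v$, where $\theta \in H$ is the fibre coordinate. The three Taylor coefficients that matter are again intersection pairings:
$$
f = \ip{\theta}{\rho} - 2v \ip{\theta}{\kappa_2} - 3v^2 \ip{m}{\kappa_3} + \cdots .
$$
The class $\kappa_3$ is a sum over triples of distinct sheets. It vanishes in rank two, where solving for $v$ produces a pole. In higher rank we find points at which $\kappa_3 \neq 0$, and solving for $v$ produces a square root.

\subsection*{Outline}
In \S\ref{pencils} we recall the part of the definition of a Joyce structure that we use. The Hitchin locus $B$ is introduced in \S\ref{hitchin}, where we make the problem precise. In \S\ref{model} we construct connections with prescribed periods, and in \S\ref{twoform} we obtain their isomonodromic flows from the intersection pairing. Rigidity is proved in \S\ref{rigidity}. In \S\ref{branching} we exhibit the branching and deduce the main theorem. The Higgs bundles needed there are constructed in Appendix \ref{cubic_appendix}.

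\section{Joyce structures and flat pencils}\label{pencils}
We follow \cite[\S 2]{B2}. The period coordinates of a Joyce structure identify its base locally with an open subset $U$ of a vector space $H = H_\Z \otimes \C$, carrying a constant symplectic pairing $\ip{\cdot}{\cdot}$. We write $(z,\theta)$ for a point of $TU = U \times H$, and put $\Lambda \coloneqq 2\pi i H_\Z$.

\begin{defn}[Flat pencil]
A flat pencil on an open subset of $U \times H$ is a holomorphic $\End(H)$-valued function $\Gamma$ such that the distribution
\begin{equation}
L(\hbar) = \{ (w, \Gamma w + w/\hbar) : w \in H \}
\end{equation}
is integrable for every $\hbar \in \C^*$. A path is horizontal if $\dot\theta = \Gamma \dot z$, that is, if it is tangent to $L(\infty)$.
\end{defn}

Choose a basis $e_k$ of $H$ and regard $\Gamma_k = \Gamma e_k$ as a vertical vector field. Integrability, for infinitely many values of $\hbar$ or for all of them, is equivalent to
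\begin{align}
\partial_{\theta^k} \Gamma_l - \partial_{\theta^l} \Gamma_k &= 0, \label{flat1} \\
\partial_{z^k} \Gamma_l - \partial_{z^l} \Gamma_k + [\Gamma_k, \Gamma_l] &= 0. \label{flat2}
\end{align}
Locally, a Joyce structure is a flat pencil which is invariant under translation of $\theta$ by $\Lambda$, is symplectic, and satisfies conditions of homogeneity and parity. We will not need the last three properties. The structure is \textit{meromorphic} if $\Gamma$ is allowed poles along a divisor in $U \times H$.

If $s : U \to H$ is holomorphic, pulling back by $(z,\theta) \mapsto (z, \theta + s(z))$ gives another flat pencil, the \textit{translate}
\begin{equation}
\Gamma^s(z,\theta) = \Gamma(z, \theta + s(z)) - ds.
\end{equation}
To any flat pencil we attach the $2$-form
\begin{equation}\label{OmegaGamma}
\Omega_\Gamma\big((w,u),(w',u')\big) = \ip{u - \Gamma w}{u' - \Gamma w'}.
\end{equation}
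It is the unique $2$-form that annihilates $L(\infty)$ and restricts to $\ip{\cdot}{\cdot}$ on the fibres.

\section{Spectral curves and the Hitchin locus $B$}\label{hitchin}
Fix $N \ge 3$ and $g \ge 2$, and let $n = (N^2-1)(g-1)$. We use the spectral correspondence of \cite{H, BNR}. For a curve $C$ of genus $g$ with canonical bundle $K$, the Hitchin base $\cA_C = \bigoplus_{k=2}^N H^0(C,K^k)$ has dimension $n$. We view its points as polynomials $b(y) = y^N + b_2y^{N-2} + \dots + b_N$. Let $B_C \subset \cA_C$ be the non-empty Zariski open set on which the discriminant of $b$ has simple zeroes. The \textit{Hitchin locus} $B$ is the union of the $B_C$ over Teichm\"uller space.

For $b \in B$, the spectral curve $\pi : \Sigma \to C$ is smooth and connected of genus $g+n$, with one simple ramification point over each branch point. It carries the tautological $1$-form $\lambda$. Put
$$
H_\Z = \ker\big(\pi_* : H^1(\Sigma,\Z) \to H^1(C,\Z)\big), \qquad \ip{\alpha}{\beta} = \int_\Sigma \alpha \wedge \beta .
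$$
Then $H = H_\Z \otimes \C$ is symplectic of dimension $2n$, and the classes of holomorphic forms make up a Lagrangian subspace $F_b \subset H$. Trivialising $H$ locally by the Gauss--Manin connection, we have a holomorphic period map $z(b) = [\lambda]$. Let $T_b \subset H$ be the image of its derivative at $b$.

\begin{lemma}\label{period}
The period map is an immersion, and $F_b \subsetneq T_b$.
\end{lemma}
\begin{proof}
With $C$ fixed, a variation $\dot b$ changes $\lambda$ by $-\dot b(\lambda)/b'(\lambda)$. By adjunction these forms are holomorphic on $\Sigma$, and they identify $\cA_C$ with $F_b$. For a general variation, trivialise the family of covers smoothly, and let $\mu$ be the resulting Beltrami differential. Then $\dot\lambda^{0,1} = \mu\lambda$, so that
$$
\ip{\alpha}{\dot z} = \int_C \pi_*(\alpha\lambda)\,\mu, \qquad \alpha \in F_b .
$$
Now $\pi_*(\alpha \lambda)$ is the variation of $\tfrac12\pi_*\lambda^2 = -b_2$ corresponding to $\alpha$, so it runs over all holomorphic quadratic differentials. Hence $\dot z \notin F_b$ whenever the class of $\mu$ is non-zero.
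\end{proof}

Let $(E,\phi)$ be an $SL_N(\C)$ Higgs bundle with characteristic polynomial $b \in B$. Then $\phi$ is regular at every point, so its centraliser $\fz \subset \End_0 E$ is a subbundle. It is the trace-free part of $\pi_*\cO_\Sigma$, and $H^0(C,\fz) = 0$. Define
\begin{equation}\label{Kdef}
Q = \End_0E/\fz, \qquad \cK = \fz^\perp \otimes K = \{\psi \in \End E \otimes K : \tr(\phi^k\psi) = 0 \text{ for } 0 \le k < N\}.
\end{equation}
The trace makes $Q$ dual to $\fz^\perp$, and $[\phi,\cdot\,] : Q \to \cK$ is an isomorphism. By Serre duality $\chi(\cK) = 0$. We call $(E,\phi)$ \textit{special} if $H^0(C,\cK) \ne 0$. Since $H^0(C,\fz) = 0$, the map
\begin{equation}\label{inject}
[\phi,\cdot\,] : H^0(C,\End_0 E) \to H^0(C,\cK)
\end{equation}
is injective. In particular $E$ is simple if $(E,\phi)$ is not special.

Let $C^\circ$ be the complement of the branch points. Locally on $C^\circ$ we label the sheets by $i,j,k$ and write endomorphisms as matrices in an eigenframe of $\phi$. Then $\fz$ is diagonal and $\fz^\perp \cong Q$ is off-diagonal. A $1$-form $\alpha$ on $\Sigma$ is identified with the diagonal matrix of its values $\alpha_i$ on the sheets. We write $\alpha^{ij} = \alpha_i - \alpha_j$, so that $[\alpha,\xi]_{ij} = \alpha^{ij}\xi_{ij}$. Near a branch point, $E$ splits holomorphically into generalised eigenbundles, which we call \textit{blocks}. One block has rank two and the others have rank one.

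A \textit{triple} $(E,\nabla,\phi)$ is such a Higgs bundle together with a holomorphic $SL_N(\C)$ connection. Its \textit{abelianisation} is the diagonal part $\nabla^\ab$, a flat connection on the eigenline bundle over $\pi^{-1}(C^\circ)$. By projecting $\nabla$ to each block and taking determinants, we see that $\nabla^\ab$ has holonomy $-1$ about the ramification points and $1$ about the other punctures. Its product over the sheets is fixed by $\det E$. Two abelianisations over $b$ therefore differ by a flat line bundle on $\Sigma$ with trivial norm. As $\pi_*$ is surjective on integral cohomology \cite[\S2]{Ba}, these line bundles form the group $H/\Lambda$, which acts by adding closed $1$-forms.

Abelianisations thus lie in a flat bundle of $H/\Lambda$-torsors over $B$. After choosing any local holomorphic section as origin, each triple has coordinates $z \in H$ and $\theta \in H/\Lambda$.

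\begin{defn}[Extension of isomonodromy]\label{extends}
Let $B' \subset B$ be a non-empty contractible open set, embedded by $z$ in a connected open set $U \subset H$. Let $Y \subset U \times H$ be a closed analytic subset not containing $z(B') \times H$. An extension of isomonodromy over $B'$ is a flat pencil $\Gamma$ on $(U \times H) \setminus Y$ such that:
\begin{enumerate}
\item $Y$ and $\Gamma$ are invariant under a subgroup $\Lambda' \subset \Lambda$ of finite index.
\item For every smooth path of non-special triples over $B'$ along which the monodromy of $\nabla$ is constant up to conjugation, each lift $(z(t),\theta(t))$ to $U \times H$ is horizontal wherever it avoids $Y$.
\end{enumerate}
\end{defn}

\begin{rem}\label{normalisation}
In rank two, \cite{B2} defines $L(\hbar)$ by isomonodromy of $\nabla - \phi/\hbar$. Condition (2) retains only the limit $\hbar \to \infty$ of this requirement, and only over $B'$. The origin for $\theta$ is arbitrary, and rescaling $\theta$ by a constant takes flat pencils to flat pencils. Conventions of this kind therefore do not affect the definition.
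\end{rem}

\begin{table}[h]
\caption{Spaces involved}
\centering
\begin{tabular}{|c|c|c|}
\hline
Space & Dimension & Role \\
\hline
$B$ & $n + 3g-3$ & curves with a point of the Hitchin base \\
$H$ & $2n$ & periods $z$ and fibre coordinates $\theta$ \\
$F_b \subset H$ & $n$ & variations of $z$ with the curve fixed \\
$T_b \subset H$ & $n+3g-3$ & variations of $z$ along $B$ \\
\hline
\end{tabular}
\end{table}

\section{Connections with prescribed periods}\label{model}
Fix a triple $(E,\nabla_0,\phi)$ over $b \in B_C$. It may be special. At each branch point, the squared difference of the two colliding eigenvalues is a quadratic differential with a simple zero. It therefore equals $x\,dx^2$ in a coordinate $x$ that is unique up to a cube root of unity. Let $D \subset C$ be a union of small closed discs in these coordinates.

\begin{defn}[Admissible form]
A smooth closed $1$-form $\alpha$ on $\Sigma$ is admissible if $\pi_*\alpha = 0$ and, on each component of $\pi^{-1}(D)$, it is the pullback of a form on $D$.
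\end{defn}

Over $D$ an admissible form acts as a scalar on each block, so it is a smooth $\fz$-valued form on all of $C$. Every class in $H$ has an admissible representative: take the harmonic one and subtract $d$ of a cut-off, trace-free primitive near $\pi^{-1}(D)$. Fix a linear choice $w \mapsto \alpha_w$ of such representatives.

On $C^\circ$ write $\nabla_0 = \nabla_0^\ab + [\phi,\xi_0]$, with $\xi_0$ holomorphic and off-diagonal. The components of $\xi_0$ between distinct blocks are holomorphic on $D$, because $[\phi,\cdot\,]$ is invertible on such components. Hence $[\alpha,\xi_0]$ is smooth on $C$ for admissible $\alpha$. For $\theta \in H$ and a section $\xi$ of $Q$, we may then define
\begin{equation}\label{ansatz}
\Phi = \phi + \alpha, \qquad \nabla = \nabla_0 + \alpha_\theta + [\alpha,\xi_0] + [\Phi,\xi]
\end{equation}
on the smooth bundle underlying $E$. On $C^\circ$ this reads $\nabla = \nabla_0^\ab + \alpha_\theta + [\Phi,\xi_0+\xi]$. Let $\cF(\alpha,\theta,\xi)$ be the curvature of $\nabla$.

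\begin{lemma}\label{identities}
We have $\Phi \wedge \Phi = 0$ and $d_\nabla\Phi = 0$, and $\cF$ takes values in $\fz^\perp$. If $\cF = 0$, then $\nabla_\hbar \coloneqq \nabla - \Phi/\hbar$ is flat for all $\hbar$.
\end{lemma}
\begin{proof}
By continuity it is enough to work on $C^\circ$, where $\Phi$ is diagonal with closed entries. This gives $\Phi \wedge \Phi = 0$ and the vanishing of the diagonal part of $d_\nabla \Phi$. The $(i,j)$ entry of $d_\nabla\Phi$ is a multiple of $\Phi^{ij} \wedge \Phi^{ij} = 0$. Since $\nabla_0^\ab + \alpha_\theta$ is flat, the $i$th diagonal entry of $\cF$ is a sum of multiples of $\Phi^{ij} \wedge \Phi^{ji} = 0$. The last statement follows by expanding the curvature in $\hbar^{-1}$.
\end{proof}

The equation $\cF = 0$ is quadratic in $\xi$, and is of the Darboux--Egoroff type familiar from Frobenius manifolds \cite{Du}. We take $\xi$ in the H\"older space $C^{1,1/2}$, $\cF$ in $C^{0,1/2}$, and $\alpha$ in the completion of the admissible forms in the $C^2$ norm on $C$. Then $\cF$ is a continuous polynomial map of Banach spaces.

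When $\alpha = 0$, the form $[\phi,\xi]$ has type $(1,0)$ and the quadratic term vanishes:
\begin{equation}\label{affine}
\cF(0,\theta,\xi) = \cF(0,\theta,0) + \cL_\theta\xi, \qquad \cL_\theta \xi = \bar\partial_\theta[\phi,\xi].
\end{equation}
Here $\bar\partial_\theta$ is the $(0,1)$-part of $\nabla_0 + \alpha_\theta$. It defines a holomorphic bundle $E_\theta$ on which $\phi$ is a Higgs field, and $\cL_\theta$ is the Dolbeault operator of the corresponding bundle $\cK$. Thus $\cL_\theta$ is a holomorphic family of Fredholm operators of index zero. It is invertible outside the analytic set
$$
Y_0 = \{\theta \in H : (E_\theta,\phi) \text{ is special}\}.
$$
Near each point $(0,\theta_1)$ with $\theta_1 \notin Y_0$, the implicit function theorem gives a unique holomorphic solution $\xi(\alpha,\theta)$ of $\cF = 0$. For small smooth $\alpha$ the equation is elliptic with smooth coefficients, so the solution is smooth. We denote the resulting connection by $\nabla(\alpha,\theta)$.

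\section{Isomonodromic deformations and the intersection pairing}\label{twoform}
Let $V$ be a finite dimensional space of admissible forms containing all the $\alpha_w$. Near $(0,\theta_1)$ in $V \times H$, with $\theta_1 \notin Y_0$, define
\begin{equation}\label{Omega}
\Omega(X,X') = \int_C \tr\big( X(\nabla_\hbar) \wedge X'(\nabla_\hbar) \big),
\end{equation}
where $X(\nabla_\hbar)$ is the derivative of the connection in the direction $X$. This is the pullback of a constant form on the affine space of connections, so it is closed. We write $\Omega_+$ for its value at $\hbar = \infty$.

\begin{prop}[Intersection formula]\label{intersection}
For tangent vectors $X = (a,u)$ and $X' = (a',u')$ in $V \oplus H$,
\begin{equation}\label{expansion}
\Omega(X,X') = \frac{\ip{a}{a'}}{\hbar^2} - \frac{\ip{a}{u'} + \ip{u}{a'}}{\hbar} + \Omega_+(X,X').
\end{equation}
If $a = a' = 0$, then $\Omega_+(X,X') = \ip{u}{u'}$.
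\end{prop}
\begin{proof}
On $C^\circ$, the form $X(\Phi) = a$ is diagonal and $X(\nabla)$ is $\alpha_u$ plus an off-diagonal form. Diagonal and off-diagonal matrices are orthogonal, and for diagonal forms $\int_C \tr(\alpha \wedge \beta) = \ip{\alpha}{\beta}$. This gives (\ref{expansion}). If $a = a' = 0$, the off-diagonal parts are $[\Phi,X(\xi)]$ and $[\Phi,X'(\xi)]$. They contribute only multiples of $\Phi^{ij} \wedge \Phi^{ji} = 0$.
\end{proof}

\begin{prop}[Characterisation of isomonodromic flows]\label{kernel}
There is a neighbourhood of $(0,\theta_1)$, of size independent of $V$, on which the following holds for $1 \le |\hbar| \le \infty$. The kernel of $\Omega$ consists of the vectors that preserve the monodromy of $\nabla_\hbar$ to first order. Moreover
\begin{equation}\label{graph}
\ker \Omega = \{ (a, \Gamma^0 a + [a]/\hbar) : a \in V \},
\end{equation}
where $\Gamma^0$ is independent of $\hbar$, and $\Gamma^0a = 0$ if $a$ is exact.
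\end{prop}
\begin{proof}
At $(0,\theta_1)$ the bundle $E_{\theta_1}$ is simple, so $\nabla_\hbar$ has no non-zero parallel trace-free endomorphism. By compactness of $\{1 \le |\hbar| \le \infty\}$, this persists nearby. The de Rham group $H^1(\End_0E,\nabla_\hbar)$ therefore has dimension $2n$. The form $\Omega$ is the pullback of the cup product on this group by $X \mapsto [X(\nabla_\hbar)]$.

By Proposition \ref{intersection}, $\Omega$ is non-degenerate on the $2n$-dimensional space of vectors $(0,u)$. These vectors thus map isomorphically to the de Rham group, and $\ker\Omega$ is the kernel of $X \mapsto [X(\nabla_\hbar)]$. It follows also that $X \in \ker\Omega$ as soon as $X$ is orthogonal to every $(0,u')$. By (\ref{expansion}) this gives (\ref{graph}), with
$$
\ip{\Gamma^0a}{u'} = -\Omega_+\big((a,0),(0,u')\big).
$$
If $a$ is exact, then $(a,\Gamma^0a)$ lies in the kernel for all these values of $\hbar$. Pairing it with $(a',0)$ and taking the coefficient of $\hbar^{-1}$ gives $\ip{\Gamma^0a}{a'} = 0$ for all $a' \in V$. Hence $\Gamma^0 a = 0$.
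\end{proof}

The last assertion says that adding an exact form to $\Phi$ does not change the monodromy. It is analogous to the invariance under higher diffeomorphisms in \cite{KRT}.

From now on we use $m = z - z(b)$ as the coordinate on $U$, and take $V = \{\alpha_m : m \in H\}$ unless we say otherwise.

\begin{cor}[Comparison pencil]\label{comparison}
$\Gamma^0$ is a flat pencil near $\{0\} \times (H \setminus Y_0)$, and $\Omega_+ = \Omega_{\Gamma^0}$. The set $Y_0$ and the Taylor coefficients of $\Gamma^0$ in $m$ are invariant under $\Lambda$.
\end{cor}
\begin{proof}
The kernel of a closed form of constant rank is integrable, so $\Gamma^0$ is flat. The form $\Omega_+$ has the two properties that characterise (\ref{OmegaGamma}).

For $\ell \in \Lambda$, write $\alpha_\ell = G^{-1}dG$ with $G : \Sigma \to \C^*$. Over $D$ the function $G$ is a scalar on each block, so it defines a smooth automorphism of $E$ commuting with $\Phi$, and $G^{-1}\xi_0G - \xi_0$ is smooth. Conjugation by $G$ takes the connection (\ref{ansatz}) with parameters $(\theta,\xi)$ to the one with parameters $(\theta + \ell,\ G^{-1}(\xi_0+\xi)G - \xi_0)$. It preserves flatness and the form (\ref{Omega}).
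\end{proof}

Take as origin for $\theta$ the flat section through $\nabla_0^\ab$. For an extension of isomonodromy with $b \in B'$, this can be arranged near $b$ by a translation: lift the difference of the two origins to $H$ and extend it holomorphically off $z(B')$.

\begin{prop}[Agreement along $B$]\label{agreement}
Let $\Gamma$ be an extension of isomonodromy, with this choice of origin. Suppose $\theta_1 \notin Y_0$ and $(z(b),\theta_1) \notin Y$. At all points of $z(B') \times H$ near $(z(b),\theta_1)$, we have $\Gamma w = \Gamma^0 w$ for every $w$ tangent to $z(B')$.
\end{prop}
\begin{proof}
Let $b'$ be near $b$, with curve $C'$ and tautological form $\lambda'$. By isotopy extension, there are diffeomorphisms $h : C \to C'$ that preserve the coordinates $x$ on $D$, depend smoothly on $b'$, and give the identity at $b$. They lift to the spectral curves. Over $D$ the differences of the colliding eigenvalues agree, so $a(b') = h^*\lambda' - \lambda$ is admissible. Its class is $z(b') - z(b)$, and it tends to zero as $b' \to b$.

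Take a short smooth path $b(t)$ near $b$, with a lift $(m(t),\theta(t))$ that is horizontal for $\Gamma^0$. By Proposition \ref{kernel}, the monodromy of $\nabla(\alpha_{m(t)},\theta(t))$ is constant. For each $t$ the form $a(b(t)) - \alpha_{m(t)}$ is exact. Applying the same proposition, with $V$ enlarged to contain this form, we see that $\nabla(a(b(t)),\theta(t))$ has the same monodromy.

For this last connection, the eigenvalues of $\Phi$ are the forms $h^*\lambda'$. So $\Phi$ has type $(1,0)$ for the complex structure of the curve underlying $b(t)$. By Lemma \ref{identities}, the flat connection and $\Phi$ constitute a triple over $b(t)$, and its abelianisation has coordinate $\theta(t)$. The triple is not special, since the Dolbeault operator of its bundle $\cK$ is the linearisation of $\cF$, which is still invertible. By Definition \ref{extends}, the path $(m(t),\theta(t))$ is horizontal for $\Gamma$.
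\end{proof}

\section{Rigidity of the pencil}\label{rigidity}
We will need a theorem of Baraglia \cite[\S1.4]{Ba}. For a fixed curve $C$, the monodromy group of $H_\Z$ over the locus of smooth spectral curves in $\cA_C$ is generated by the transvections $u \mapsto u + \ip{\delta}{u}\delta$, where $\delta$ runs over a single orbit that spans $H_\Z$. A non-zero invariant subspace of $H$ contains some $\delta$, and hence all of them. The monodromy on $H$ is therefore irreducible. The same is true over the Zariski open subset $B_C$, whose fundamental group surjects onto that of the smooth locus.

Call $b$ \textit{generic} if no proper subtorus of the compact complex torus $H/(F_b + \Lambda)$ has Lie algebra containing $T_b/F_b$.

\begin{lemma}\label{generic}
For every curve $C$, the points of $B_C$ that are not generic lie locally in a countable union of proper analytic subsets.
\end{lemma}
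\begin{proof}
Such a subtorus corresponds to a proper rational sub-Hodge structure $H' \subset H$ with $T_b \subset H' + F_b$. Its orthogonal complement $W \neq 0$ is a rational sub-Hodge structure, and $W \cap F_b$ is orthogonal to $T_b$. Thus
\begin{equation}\label{halfdim}
\dim (W \cap T_b^\perp) \ge \tfrac12 \dim W.
\end{equation}
For each of the countably many rational subspaces $W \neq 0$, this is a closed analytic condition on the universal cover of $B_C$. Suppose that it holds everywhere for some $W$. At a given point $b$, it then holds for every monodromy translate of $W$. By Lemma \ref{period}, we have $T_b^\perp \subsetneq F_b$. As $F_b \cap \overline{F_b} = 0$, a rational subspace satisfying (\ref{halfdim}) lies in $T_b^\perp \oplus \overline{T_b^\perp} \ne H$. The translates of $W$ therefore span a proper invariant subspace, contradicting irreducibility.
\end{proof}

\begin{lemma}\label{constant}
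Let $b$ be generic and let $Y_1 \subsetneq H$ be a closed analytic subset. Let $\sigma$ be holomorphic on $H \setminus Y_1$, with zero derivative in the directions $T_b$. If $Y_1$ and $\sigma$ are invariant under a subgroup $\Lambda' \subset \Lambda$ of finite index, then $\sigma$ is constant.
\end{lemma}
\begin{proof}
The set $Y_2 = \{\theta : \theta + T_b \subset Y_1\}$ is analytic. It is invariant under $T_b + \Lambda'$, so it descends to the compact torus $P = H/(F_b + \Lambda')$. Its stabiliser in $P$ is a closed complex subgroup whose Lie algebra contains $T_b/F_b$. Genericity is unaffected by isogeny, so the stabiliser is $P$ and $Y_2$ is empty. Each set $(\theta + T_b) \setminus Y_1$ is thus non-empty and connected, and $\sigma$ is constant on it. Hence $\sigma$ extends to a $T_b$-invariant holomorphic function on $H$, which descends to $P$.
\end{proof}

\begin{prop}[Rigidity]\label{rigid}
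In the setting of Proposition \ref{agreement}, suppose that $b$ is generic and that
$$
Y_1 = Y_0 \cup \{\theta : (z(b),\theta) \in Y\}
$$
is not all of $H$. Then there is a holomorphic germ $s : (H,0) \to (H,0)$ such that $\Gamma^s = \Gamma^0$ near each point of $\{0\} \times (H \setminus Y_1)$.
\end{prop}
\begin{proof}
We construct holomorphic germs $s_d$, vanishing on $z(B')$, with $\Gamma^{s_d} - \Gamma^0 = O(|m|^d)$. Start with $s_0 = 0$. Given $s_d$, let $\Delta$ be the term of degree $d$ in the Taylor series of the difference. We regard $\Delta$ as an $H$-valued polynomial $1$-form in $m$. Its coefficients are $\Lambda'$-invariant holomorphic functions of $\theta \in H \setminus Y_1$.

Subtract the equations (\ref{flat2}) for the two pencils. The bracket terms differ by $O(|m|^d)$, so $\Delta$ is closed. Write $\Delta = d_m\sigma$, with $\sigma$ homogeneous of degree $d+1$ in $m$. Since $s_d$ vanishes on $z(B')$, Proposition \ref{agreement} applies to $\Gamma^{s_d}$ as well. Taking leading terms, $\Delta$ pulls back to zero on the tangent space $T_b$. Hence $\sigma$ vanishes for $m \in T_b$.

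Choose a basis of $H$ extending one of $T_b$. Write $\sigma = \sum_e \sigma_e$, where $\sigma_e$ has degree $e$ in the coordinates transverse to $T_b$, so that $\sigma_0 = 0$. For a tangential index $k$ and a transverse index $l$, equation (\ref{flat1}) gives
$$
\partial_{\theta^k}\partial_{m^l}\sigma_e = \partial_{\theta^l}\partial_{m^k}\sigma_{e-1}.
$$
If $\sigma_{e-1}$ is independent of $\theta$, then Euler's identity shows that $\partial_{\theta^k}\sigma_e = 0$ for all tangential $k$. By Lemma \ref{constant}, $\sigma_e$ is independent of $\theta$. By induction on $e$, so is $\sigma$.

In the polynomial $\sigma$, replace the transverse coordinates by defining equations for $z(B')$ with the same linear parts. This gives a germ $\tilde\sigma$ that vanishes on $z(B')$ and has leading term $\sigma$. Translating by $\tilde\sigma$ changes the pencil by $-d\tilde\sigma + O(|m|^{d+1})$, so we may take $s_{d+1} = s_d + \tilde\sigma$.

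The $s_d$ converge to a formal series $s$ with $\Gamma^s = \Gamma^0$. At any fixed $\theta_1 \notin Y_1$ this says
$$
ds = \Gamma(m,\theta_1 + s) - \Gamma^0(m,\theta_1), \qquad s(0) = 0.
$$
Along the rays $t \mapsto tm$, this is a holomorphic ODE depending holomorphically on $m$. Therefore $s$ converges, and $\Gamma^s$ and $\Gamma^0$ are holomorphic functions with the same Taylor series.
\end{proof}

\section{Branching and the main theorem}\label{branching}
We now choose the base triple of \S\ref{model} to be special, in the following way.

\begin{prop}\label{cubic}
For every curve $C$ there is a non-empty Zariski open subset of $B_C$, over each point of which there is a Higgs bundle $(E,\phi)$ with
\begin{equation}\label{good}
H^0(C,\cK) = \C\psi, \qquad \tr\psi^2 \ne 0, \qquad \tr\psi^3 \ne 0.
\end{equation}
\end{prop}

The proof is a degeneration argument, given in Appendix \ref{cubic_appendix}. Fix such a Higgs bundle and write $\psi = [\phi,\eta]$ with $\eta \in H^0(C,Q)$.

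\begin{lemma}\label{simple}
The bundle $E$ is simple.
\end{lemma}
\begin{proof}
Otherwise (\ref{inject}) shows that $\psi = [\phi,\zeta]$, where $1$ and $\zeta$ span $H^0(C,\End E)$. Then $\zeta^2$ is a linear combination of $1$ and $\zeta$, and so
$$
\tr\psi^3 = 3\tr\big(\phi^2\zeta^2\phi\zeta - \phi^2\zeta\phi\zeta^2\big) = 0,
$$
contrary to (\ref{good}).
\end{proof}

By Weil's theorem, an indecomposable bundle of degree zero has a holomorphic connection \cite{At}. After adding a scalar form we obtain a triple $(E,\nabla_0,\phi)$, to which we apply \S\ref{model}. Lift $\eta$ to a smooth section $\tilde\eta$ of $\End_0E$, and define forms on $\pi^{-1}(C^\circ)$ by
\begin{equation}\label{threeforms}
\rho_i = (\nabla_0\tilde\eta)_{ii}, \qquad (\kappa_2)_i = -\sum_j \lambda^{ij}\eta_{ij}\eta_{ji}, \qquad (\kappa_3)_i = -\sum_{j,k}\lambda^{jk}\eta_{ij}\eta_{jk}\eta_{ki}.
\end{equation}

\begin{lemma}\label{classes}
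These forms extend to smooth closed forms on $\Sigma$. The classes $\kappa_2$ and $\kappa_3$ are non-zero and lie in $F_b$, while $\rho \in H \setminus F_b$. For admissible $\alpha$,
\begin{equation}\label{rho}
\ip{\alpha}{\rho} = \int_C \tr(\eta\, d_{\nabla_0}\alpha) = \int_C \tr\big(\psi \wedge [\alpha,\xi_0]\big).
\end{equation}
\end{lemma}
\begin{proof}
The matrix $\psi_{ij} = \lambda^{ij}\eta_{ij}$ has zero diagonal. The usual perturbation series for the eigenvalues of $\phi + t\psi$ is therefore
$$
\lambda_i + t^2\sum_{j \neq i} \frac{\psi_{ij}\psi_{ji}}{\lambda^{ij}} + t^3\sum_{j,k \ne i}\frac{\psi_{ij}\psi_{jk}\psi_{ki}}{\lambda^{ij}\lambda^{ik}} + O(t^4) = (\lambda + t^2\kappa_2 + t^3\kappa_3)_i + O(t^4).
$$
The characteristic polynomial of $\phi+t\psi$ has the form $b + t^2\beta_2 + t^3\beta_3 + O(t^4)$, with $\beta_r \in \cA_C$. Hence $\kappa_r = -\beta_r(\lambda)/b'(\lambda)$ for $r = 2,3$, and these forms lie in $F_b$ as in Lemma \ref{period}. The coefficient of $t^r$ in $\tr(\phi + t\psi)^r$ is
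$$
\tr\psi^r = r\,\pi_*(\lambda^{r-1}\kappa_r),
$$
so neither form vanishes.

As $\eta$ is holomorphic, $\bar\partial\tilde\eta$ takes values in $\fz$. So $\rho^{0,1} = \bar\partial\tilde\eta$ is smooth on $\Sigma$. The eigenprojection $P_i$ has at most a simple pole at a ramification point, where $dx$ vanishes, so $\rho^{1,0}$ is also smooth. Flatness of $\nabla_0$ gives $d\rho_i = \tr(\nabla_0P_i \wedge \nabla_0\tilde\eta)$. This vanishes because $\nabla_0 P_i$ is off-diagonal of type $(1,0)$, while $\bar\partial\tilde\eta$ is diagonal. Also $\pi_*\rho = d\tr\tilde\eta = 0$.

If the class of $\rho$ were in $F_b$, then $\bar\partial\tilde\eta$ would have zero class in $H^1(C,\fz) \subset H^1(\Sigma,\cO)$. Then $\eta$ would lift to a holomorphic section of $\End_0E$, contrary to Lemma \ref{simple}.

The first equality in (\ref{rho}) is Stokes' theorem for $\tr(\tilde\eta\alpha)$. For the second, both integrands equal $\sum_{i,j}\eta_{ji}(\xi_0)_{ij}\,\alpha^{ij}\wedge\lambda^{ij}$ on $C^\circ$.
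\end{proof}

We solve $\cF = 0$ near $(m,\theta,\xi) = (0,0,0)$ by Lyapunov--Schmidt reduction. The kernel of $\cL_0$ is $\C\eta$. By Serre duality, its image is the kernel of the functional $\int_C\tr(\eta\,\cdot\,)$. Choose closed complements to the kernel and the image, and write $\xi = v\eta + \xi'$ with $\xi'$ in the first complement. The component of $\cF = 0$ in the image can be solved uniquely for $\xi'$, giving a holomorphic map $\xi = \Xi(m,\theta,v)$. The remaining equation is
\begin{equation}
f(m,\theta,v) \coloneqq \int_C \tr\big(\eta\,\cF(\alpha_m,\theta,\Xi)\big) = 0.
\end{equation}

\begin{prop}[Local equation]\label{local}
We have $f(0,\theta,v) = r(\theta) + v\,p(\theta)$, with $r(0) = p(0) = 0$. At the origin,
\begin{equation}
dr = \ip{\cdot}{\rho}, \qquad dp = -2\ip{\cdot}{\kappa_2}, \qquad \partial_m\partial_v^2f = -6\ip{\cdot}{\kappa_3}.
\end{equation}
For small $\theta$, we have $\theta \in Y_0$ if and only if $p(\theta) = 0$. In particular $Y_0 \ne H$.
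\end{prop}
\begin{proof}
By (\ref{affine}), both $\Xi$ and $f$ are affine in $v$ when $m = 0$. The coefficient $p(\theta)$ is the Schur complement of $\cL_\theta$ for the chosen splittings, so it vanishes exactly when $\cL_\theta$ is not invertible.

The connections $\nabla_0 + v\psi$ are flat, so $\Xi(0,0,v) = v\eta$ and $f(0,0,v) = 0$. At these points the derivative of $\cF$ in $\xi$ is $\cL_0$, whose image is killed by our functional. The first derivatives of $f$ in $m$ and $\theta$ at $(0,0,v)$ can therefore be computed with $\xi = v\eta$ held fixed.

In the $\theta$-direction $u$, put $\alpha = \alpha_u$. The derivative of $\cF$ is $d_{\nabla_0}\alpha + v(\alpha\wedge\psi + \psi\wedge\alpha)$. The first term gives $dr$, by (\ref{rho}). The second gives
$$
dp(u) = \int_C \sum_{i,j}\eta_{ij}\eta_{ji}\,\alpha^{ij}\wedge\lambda^{ij} = -2\ip{\alpha}{\kappa_2}.
$$
In the $m$-direction $w$, put $\alpha = \alpha_w$. The only term of $\cF$ that is quadratic in $\xi$ is $[\Phi,\xi]\wedge[\Phi,\xi]$. So the coefficient of $v^2$ in $\partial_wf(0,0,v)$ is the derivative at $\Phi = \phi$, in the direction $\alpha$, of
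$$
\int_C\sum_{i,j,k}\eta_{ij}\eta_{jk}\eta_{ki}\,\Phi^{jk}\wedge\Phi^{ki}.
$$
The derivative of $\Phi^{jk}\wedge\Phi^{ki}$ is $\alpha_i\wedge\lambda^{jk} + \alpha_j\wedge\lambda^{ki} + \alpha_k\wedge\lambda^{ij}$. By cyclic symmetry, the coefficient of $v^2$ is $-3\ip{\alpha}{\kappa_3}$.
\end{proof}

By Lemma \ref{classes}, the functionals $dr$ and $dp$ are linearly independent. In particular $\cX = \{f = 0\}$ is smooth near the origin. Let $\Theta(m,\theta,v) = (m,\theta)$ be its projection to $U \times H$. The connection (\ref{ansatz}) with $\xi = \Xi$ depends holomorphically on the point of $\cX$. Formula (\ref{Omega}) at $\hbar = \infty$ therefore defines a holomorphic $2$-form $\Omega_+$ on all of $\cX$.

\begin{prop}[Branching]\label{fold}
Arbitrarily near the origin there are points of $\cX$ at which $\Theta$ is a simply branched double cover. At these points $\ker d\Theta$ is not contained in $\ker\Omega_+$.
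\end{prop}
\begin{proof}
The ramification locus of $\Theta$ is $R = \{f = \partial_vf = 0\}$. Since $dr$ and $dp$ are independent, $R$ is smooth near the origin and the map $m : R \to H$ is a submersion. Choose $w$ with $\ip{w}{\kappa_3} \ne 0$, and a holomorphic curve in $R$ through the origin along which $m = tw$. As $\partial_v^2f$ vanishes identically when $m = 0$, on this curve we have
$$
\partial_v^2f = -6t\ip{w}{\kappa_3} + O(t^2).
$$
For small $t \ne 0$, the function $f$ thus has a zero of order exactly two in $v$. By Weierstrass preparation and the smoothness of $\cX$, the map $\Theta$ is a simply branched double cover there.

Along $R$, the kernel of $d\Theta$ is spanned by $\partial_v$. By continuity, it is enough to show that $\partial_v \notin \ker\Omega_+$ at the origin. There $\partial_v\nabla = \psi$, and for a tangent vector $X = (w',u,\dot v)$ to $\cX$ we have
$$
X(\nabla) = \alpha_u + [\alpha_{w'},\xi_0] + [\phi,X(\Xi)].
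$$
The form $\psi$ is off-diagonal of type $(1,0)$, so it pairs to zero with the first and last terms. By (\ref{rho}), $\Omega_+(\partial_v,X) = \ip{w'}{\rho}$. Every $w' \in H$ occurs, since $dr \ne 0$, and $\rho \ne 0$.
\end{proof}

We can now prove the main result.

\begin{thm}[Non-existence in higher rank]\label{main}
Let $N \ge 3$ and $g \ge 2$. There is no extension of isomonodromy over any non-empty open subset of $B$. In particular, no meromorphic Joyce structure with period coordinates in $H$ restricts to the isomonodromy connection over an open subset of $B$.
\end{thm}
\begin{proof}
Suppose that $\Gamma$ is an extension over $B'$, with singular set $Y$. The points $b$ with $\{z(b)\}\times H \subset Y$ form a proper analytic subset of $B'$. Choose a point outside this subset and let $C$ be its curve. By Baire's theorem, Lemma \ref{generic} and Proposition \ref{cubic}, there is a nearby $b \in B_C$ which is also outside it, is generic, and carries a Higgs bundle satisfying (\ref{good}). We use this Higgs bundle to form the base triple, and normalise the origin as in \S\ref{twoform}.

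By Proposition \ref{local}, we have $Y_0 \neq H$, so Proposition \ref{rigid} applies. After a translation and after shrinking $U$, we may assume that $\Gamma = \Gamma^0$ near each point of $\{0\} \times (H\setminus Y_1)$. Shrink $\cX$ to a connected neighbourhood of the origin lying over $U \times H$.

Since $dr$ and $dp$ are independent, the small $\theta$ for which $p(\theta) \ne 0$ and $r(\theta)/p(\theta)$ is small form a non-empty open set. Choose one outside $Y_1$. Then $(0,\theta,-r/p)$ is a point of $\cX$. Near it, $\Theta$ is a local isomorphism and $\Xi$ is the unique solution found in \S\ref{model}. By Corollary \ref{comparison}, near this point
\begin{equation}\label{descends}
\Omega_+ = \Theta^*\Omega_\Gamma.
\end{equation}
Both sides are holomorphic on $\cX\setminus\Theta^{-1}(Y)$. This set is connected and dense, being the complement of a proper analytic subset. So (\ref{descends}) holds throughout it.

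Now take a branch point as in Proposition \ref{fold}. Near it there are coordinates $(t,y_1,\dots,y_{4n-1})$ on $\cX$ in which $\Theta$ is the quotient by $t \mapsto -t$. By (\ref{descends}) and continuity, $\Omega_+$ is invariant under this involution. Its coefficient of $dt \wedge dy_k$ is therefore odd in $t$, for each $k$. At $t = 0$ the vector $\partial_t$ thus lies in $\ker\Omega_+$. Since $\partial_t$ spans $\ker d\Theta$, this contradicts Proposition \ref{fold}.

Finally, a meromorphic Joyce structure that restricts to isomonodromy is locally an extension in the sense of Definition \ref{extends}, with $Y$ its polar divisor.
\end{proof}

\section{Conclusion and outlook}
Together with \cite{B2}, Theorem \ref{main} shows that for closed curves and the groups $SL_N(\C)$, isomonodromy extends to a meromorphic Joyce structure only when $N = 2$. The obstruction is the class $\kappa_3$ in (\ref{threeforms}), which needs three distinct sheets. Over the Hitchin locus it is invisible and the pencil has poles. In the transverse directions the poles give way to branch points, and these occur arbitrarily close to the Hitchin locus.

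The theorem concerns single-valued pencils defined outside an analytic set. It does not exclude multi-valued Joyce structures, or ones defined on smaller open subsets of $TM$. It says nothing about Joyce structures that do not restrict to isomonodromy, and we have made no claim about Donaldson--Thomas invariants. If those invariants do produce the isomonodromic pencil over $B$, then the definition of a Joyce structure will have to allow branching. We do not know whether the number of branches is finite.

Every simple Lie algebra of rank at least two has three roots summing to zero, so $\kappa_3$ has an analogue for every simple group not of type $A_1$. We expect the same obstruction to occur there, and for Higgs fields with poles, but we have not proved this.

\appendix
\section{Special Higgs bundles with non-zero cubic trace}\label{cubic_appendix}
Here we prove Proposition \ref{cubic}. The last expression in (\ref{Kdef}) defines a vector bundle $\cK$ with $\chi(\cK) = 0$ whenever $(E,\phi)$ comes from a line bundle on its spectral curve, even a singular one. Twisting $E$ by a line bundle does not change $\cK$. It is therefore enough to work with bundles $E$ of degree zero.

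In a family of bundles with $\chi = 0$, the cohomology is locally computed by a square matrix. We write $\delta$ for its determinant. Call a point \textit{good} if (\ref{good}) holds there. Good points form an open subset of $\{\delta = 0\}$.

\subsection*{A reducible spectral curve}
Since $|K|$ has no base points, we can choose $\lambda_1,\dots,\lambda_N \in H^0(C,K)$ with sum zero, such that the zeroes of all the differences $\lambda_i - \lambda_j$, $i<j$, are simple and distinct. We call these zeroes \textit{nodes}. The union $\Sigma_0$ of the graphs of the $\lambda_i$ is a nodal spectral curve. Split the divisor of $\lambda_i - \lambda_j$ as $D_{ij} + D_{ji}$, with both parts effective of degree $g-1$.

Take line bundles $M_i$ of degree $(N-1)(g-1)$, trivialised near the nodes, and a number $t_x \neq 0$ for each node $x$. Let $E \subset \bigoplus M_i$ be the sheaf of sections $e$ with $e_i(x) = t_xe_j(x)$ for $x \in D_{ij}$, and let $\phi = \operatorname{diag}(\lambda_i)$. This Higgs bundle has degree zero and comes from a line bundle on $\Sigma_0$.

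A section of $\cK$ is a meromorphic matrix $\psi$ with zero diagonal that maps $E$ to $E \otimes K$. At $x \in D_{ij}$, with local coordinate $\zeta$ and frames $\mathbf{e}_k$ of the $M_k$, the bundle $E$ has the frame $\zeta \mathbf{e}_i$, $\mathbf{e}_j + t_x\mathbf{e}_i$, $\mathbf{e}_k$, where $k \ne i,j$. Applying $\psi$ to this frame, we find that $\psi_{ki}$ and $\psi_{kj}$ have at most simple poles at $x$, that the other entries are regular, and that
\begin{equation}\label{gluing}
\psi_{ij}(x) = t_x^2\psi_{ji}(x), \qquad \psi_{ik}(x) = t_x\psi_{jk}(x), \qquad \Res_x\psi_{kj} = -t_x\Res_x\psi_{ki}.
\end{equation}
These conditions remain independent when $t_x = 0$. They extend $\cK$ to a family of vector bundles for all values of the $t_x$, and we use the word ``good'' in this larger family too. When every $t_x$ vanishes,
$$
\cK = \bigoplus_{k \ne l}\cN_{kl}, \qquad \cN_{kl} = M_k \otimes M_l^{-1} \otimes K\Big(-\sum_{j \ne k}D_{kj} + \sum_{j \ne k,l}D_{lj}\Big).
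$$
Each $\cN_{kl}$ has degree $g-1$, and $\cN_{kl}\otimes\cN_{lk} \cong K$.

Choose $M_1$ and $M_2$ so that $\cN_{12}$ is a general point of the theta divisor. Then so is $\cN_{21}$. The sections of these two bundles are spanned by $\sigma_{12}$ and $\sigma_{21}$ respectively, and neither vanishes at a node. Choose the remaining $M_k$ generally, so that the other $\cN_{kl}$ have no cohomology. Finally, let $M_1$ vary with a parameter $u$, in a direction in $H^1(C,\cO)$ that pairs non-trivially with $\sigma_{12}\sigma_{21} \in H^0(C,K)$.

\subsection*{A good point with four non-zero parameters}
Pick nodes
$$
x_1 \in D_{12}, \qquad x_2 \in D_{21}, \qquad x_3 \in D_{13}, \qquad x_4 \in D_{32}.
$$
Set $t_{x_1} = t_{x_2} = t$ and $t_{x_3} = t_{x_4} = \epsilon$, and let the other $t_x$ be zero.

Suppose first that $\epsilon = 0$. The conditions on $\psi_{12}$ and $\psi_{21}$ then decouple from the rest, and the other entries vanish for small $(u,t)$. The cohomology is computed by a matrix
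\begin{equation}\label{twobytwo}
\begin{pmatrix} a_1u & c_1t^2 \\ c_2t^2 & a_2u \end{pmatrix} + O(|u|^2 + |t|^4)
\end{equation}
from $\C\sigma_{12}\oplus\C\sigma_{21}$ to $H^1(\cN_{12})\oplus H^1(\cN_{21})$. The numbers $a_1$ and $a_2$ are non-zero by the choice of the direction $u$. The number $c_1$ is the class in $H^1(\cN_{12})$ of the principal part at $x_1$ prescribed by $\sigma_{21}(x_1)$. Its Serre pairing with $\sigma_{21}$ is a non-zero multiple of $\sigma_{21}(x_1)^2$, so $c_1 \neq 0$. In the same way $c_2 \ne 0$.

The determinant of (\ref{twobytwo}) therefore vanishes along a curve $u = u_0t^2 + O(t^4)$ with $u_0 \ne 0$. For small $t \neq 0$, this is an isolated zero in $u$ and the kernel is one-dimensional. As $t \to 0$, the kernel tends to the span of $\sigma_{12} + c\,\sigma_{21}$ for some $c \ne 0$. By Rouch\'e's theorem each such zero persists for small $\epsilon$. We obtain a sequence of parameters $(u,t,\epsilon) \to 0$, with $\epsilon \ne 0$, along which
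$$
H^0(C,\cK) = \C\psi, \qquad \psi \to \sigma_{12} + c\,\sigma_{21}.
$$

Consider the conditions (\ref{gluing}) whose left-hand side is an entry other than $\psi_{12}$ or $\psi_{21}$. Exactly two of them involve $\psi_{12}$ or $\psi_{21}$ on the right with a non-zero coefficient, namely
$$
\Res_{x_3}\psi_{23} = -\epsilon\Res_{x_3}\psi_{21}, \qquad \psi_{31}(x_4) = \epsilon\,\psi_{21}(x_4).
$$
Regard these right-hand sides as inhomogeneous terms in a linear system for the other entries. The system is invertible at $(u,t,\epsilon) = 0$, because the other $\cN_{kl}$ have no cohomology. Hence $\epsilon^{-1}\psi_{kl}$ converges for each of the other entries, to the solution $\psi'_{kl}$ of the decoupled system.

As $\sigma_{21}$ generates $\cN_{21}$ at the nodes, we have $\Res_{x_3}\sigma_{21} \ne 0$ and $\sigma_{21}(x_4) \ne 0$. So $\psi'_{23}$ and $\psi'_{31}$ are non-zero, while all the other $\psi'_{kl}$ vanish. Each term $\psi_{ij}\psi_{jk}\psi_{ki}$ of $\tr\psi^3$ has three distinct indices, and contains at most one of $\psi_{12}$ and $\psi_{21}$. Therefore
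$$
\tr\psi^2 \to 2c\,\sigma_{12}\sigma_{21} \neq 0, \qquad \epsilon^{-2}\tr\psi^3 \to 3\,\sigma_{12}\psi'_{23}\psi'_{31} \ne 0.
$$
All but finitely many points of the sequence are good.

\subsection*{Deformation to smooth spectral curves}
Now let $u$ and all the $t_x$ vary near zero. We have $\delta \ne 0$ when every $t_x$ vanishes and $u \ne 0$. The hypersurface $\{\delta = 0\}$ thus contains none of the hyperplanes $\{t_x = 0\}$, and the points with every $t_x \ne 0$ are dense in it. By openness, there is a good line bundle $L_0$ on $\Sigma_0$. There are also line bundles on $\Sigma_0$ with $\delta \ne 0$ arbitrarily near $L_0$.

The Picard stack of the family of spectral curves is algebraic, and it is smooth over $\cA_C$ because $H^2(\cO)$ vanishes on a curve. Take a smooth chart at $L_0$. The function $\delta$ does not vanish identically near $L_0$ on the fibre over $\Sigma_0$. By counting fibre dimensions, the map $\{\delta = 0\} \to \cA_C$ is open at $L_0$. The good points form a Zariski open subset of $\{\delta = 0\}$. Their image in $\cA_C$ is therefore constructible with non-empty interior, so it contains a non-empty Zariski open set. Intersecting with $B_C$ and twisting $E$ to have trivial determinant completes the proof. \qed

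\begin{thebibliography}{99}\raggedright

\bibitem{At} M.F. Atiyah, {\em Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85}, (1957).

\bibitem{AB} M.F. Atiyah, R. Bott, {\em The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A \textbf{308}, (1983).

\bibitem{Ba} D. Baraglia, {\em Monodromy of the $SL(n)$ and $GL(n)$ Hitchin fibrations}, Math. Ann. \textbf{370}, (2018). \texttt{arXiv:1612.01583}.

\bibitem{BNR} A. Beauville, M.S. Narasimhan, S. Ramanan, {\em Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398}, (1989).

\bibitem{B1} T. Bridgeland, {\em Geometry from Donaldson--Thomas invariants}, Proc. Sympos. Pure Math. \textbf{103}, Amer. Math. Soc., (2021).

\bibitem{B2} T. Bridgeland, {\em Joyce structures on spaces of quadratic differentials}, Geom. Topol. \textbf{29}, 5, (2025). \texttt{arXiv:2203.17148}.

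\bibitem{B3} T. Bridgeland, {\em Joyce structures and their twistor spaces}, Adv. Math. \textbf{462}, 110089, (2025).

\bibitem{BdM} T. Bridgeland, F. Del Monte, {\em Joyce structures and poles of Painlev\'e equations}, \texttt{arXiv:2505.03429}, (2025).

\bibitem{BM} T. Bridgeland, D. Masoero, {\em On the monodromy of the deformed cubic oscillator}, Math. Ann. \textbf{385}, (2023).

\bibitem{BS} T. Bridgeland, I.A.B. Strachan, {\em Complex hyperk\"ahler structures defined by Donaldson--Thomas invariants}, Lett. Math. Phys. \textbf{111}, 54, (2021).

\bibitem{Du} B. Dubrovin, {\em Geometry of 2D topological field theories}, Lecture Notes in Math. \textbf{1620}, Springer, (1996).

\bibitem{DM} M. Dunajski, T. Moy, {\em Heavenly metrics, hyper-Lagrangians and Joyce structures}, J. Lond. Math. Soc. \textbf{110}, 5, (2024).

\bibitem{FT} V.V. Fock, A. Thomas, {\em Higher complex structures}, Int. Math. Res. Not., (2021). \texttt{arXiv:1812.11199}.

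\bibitem{G} W.M. Goldman, {\em The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54}, (1984).

\bibitem{H} N.J. Hitchin, {\em Stable bundles and integrable systems}, Duke Math. J. \textbf{54}, (1987).

\bibitem{KRT} G. Kydonakis, C. Reid, A. Thomas, {\em Fock bundles and Hitchin components}, \texttt{arXiv:2310.04377}, (2023).

\bibitem{Mo} T. Moy, {\em Joyce structures from quadratic differentials on the sphere}, \texttt{arXiv:2509.05275}, (2025).

\bibitem{T} I. Tulli, {\em Towards resurgence of Joyce structures}, \texttt{arXiv:2602.08805}, (2026).

\end{thebibliography}
\end{document}
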